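# The largest eigenvalue of a random subgraph of the hypercube: exact transition and limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soshnikov and Sudakov determined the largest eigenvalue $\lambda_1$ of a random subgraph of the $n$-cube up to a factor $1+o(1)$. We determine $\lambda_1^2$ up to an additive $o(1)$. We show that the Perron vector jumps from a single star to a flat vector when the maximum degree equals $(np)^2+np+2+o(1)$. We also find the limit law of $\lambda_1$ in both phases. In the flat phase it is Gaussian, with variance $2np(1-p)2^{-n}$.

## 1. Introduction

Let $G$ be obtained from the cube on $V=\{0,1\}^n$ by keeping each edge independently with probability $p=p(n)$. Put
$$N=2^n,\qquad d=np,\qquad q=1-p .$$
Let $A$ be the adjacency matrix of $G$, let $\lambda_1$ be its largest eigenvalue, and let $v\ge0$ be a corresponding unit eigenvector. Let $\Delta$ be the maximum degree, $\mathcal M$ the set of vertices attaining it, and $K=|\mathcal M|$. We write $\Phi$ for the standard normal distribution function, and "whp" for "with probability tending to 1".

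### Previous results

Extending [So], Soshnikov and Sudakov [SS] proved that whp
$$\lambda_1=(1+o(1))\max\{\sqrt\Delta,\,d\}$$
whenever the maximum tends to infinity, that is, whenever $\log(1/p)=o(n)$. General results add that $\lambda_1=d+O(\sqrt n)$ [BH] and that $\lambda_1$ has fluctuations $O(1)$ [AKV]. I know of no sharper result on $\lambda_1$ in this model. The recent paper [BMW] proves spectral concentration for the Laplacian of $G$ away from vertices of atypical degree.

More is known in two related models.

* For Erdős–Rényi graphs, the first-order formula is due to Krivelevich and Sudakov [KS]. The Gaussian law in the dense case is due to Füredi and Komlós [FK]. The sparse spectral edge was analysed by Alt, Ducatez and Knowles [ADK] and by Hiesmayr and McKenzie [HM].
* For the cube with a Gaussian potential, Manai and Warzel [MW] found the second-order term of the ground state energy and a localization transition. They conjectured a sup-norm bound $2^{-n/2+o(n)}$ for the delocalized ground state.

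### New results

**Theorem 1.** *If $\log(1/p)=o(n)$, then whp*
$$\lambda_1^2=\max\Big\{\Delta+d+\frac{d^2}{\Delta},\ \ (d+q)^2+2q\Big\}+o(1).$$

Thus the error $o(\lambda_1^2)$ of [SS] becomes $o(1)$ throughout the range in which $\lambda_1\to\infty$. The next theorem identifies the fluctuations and the eigenvector.

**Theorem 2.** *Fix $\varepsilon>0$ and let $n^{-2+\varepsilon}\le p\le 1-n^{-1/\varepsilon}$. There are random variables $\lambda_{\rm loc}$ and $\lambda_{\rm ext}$ which whp are distinct and satisfy*
$$\lambda_1=\max\{\lambda_{\rm loc},\lambda_{\rm ext}\},$$
*and which have the following properties.*

*(a) If $p>n^{-1/2}$, then $\lambda_{\rm loc}=o(d)$ whp. If $p\le n^{-1/2}$, define $X$ by*
$$\lambda_{\rm loc}^2=\Delta+d+\frac{d^2}\Delta+\Delta p^2+\sqrt{\frac d\Delta}\;X. \tag{1}$$
*Then $\sup_t|\mathbb P(X\le t\mid\Delta,K)-\Phi(t)^K|\to0$ in probability.*

*(b) If $d<n^{0.45}$, then $\lambda_{\rm ext}=0$. If $d\ge n^{0.45}$, there is a deterministic $m=d+q+q/d+O(d^{-2})$ such that*
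$$\frac{\lambda_{\rm ext}-m}{\sqrt{2dq\,2^{-n}}}\ \Longrightarrow\ \mathcal N(0,1).$$

*(c) Whp the following holds.*

* *If $\lambda_{\rm loc}>\lambda_{\rm ext}$ (the localized phase), then for some $x\in\mathcal M$,*
$$\big\|v-(\delta_x+A\delta_x/\sqrt\Delta)/\sqrt2\big\|_2=o(1).$$
* *If $\lambda_{\rm ext}>\lambda_{\rm loc}$ (the extended phase), then $\|v\|_\infty\le n^{O(1)}2^{-n/2}$. Moreover $v_x=(1+o(1))2^{-n/2}$ for all but a fraction $n^{-\omega(1)}$ of the vertices.*

The sup-norm bound is the analogue, for this model, of the bound conjectured in [MW].

**Corollary 3.** *In the range of Theorem 2, fix $\delta>0$. Whp the phase is localized if $\Delta\ge d^2+d+2+\delta$, and extended if $\Delta\le d^2+d+2-\delta$. In particular, put $p_c=\sqrt{2/(n\log_2n)}$. Then $\lambda_1$ itself obeys the law in (a) when $p\le(1-\delta)p_c$, and the Gaussian law in (b) when $p\ge(1+\delta)p_c$.*

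### Method

Section 3 decouples the neighbourhoods of high-degree vertices from the rest of the graph. Sections 4 and 5 treat the two parts. The expansion around a high-degree vertex follows the approach of [ADK, HM]. Clusters of exceptional sites and concentration on low Fourier modes are used in [MW]. Lemma 7 is of the same type as an estimate in [BMW].

The key to the exponentially small Gaussian fluctuations is the sup-norm bound of Section 6. It comes from a self-improving application of Talagrand's inequality to a resolvent.

## 2. Preliminaries

Passing to subsequences, we assume that $p$ stays in one of the ranges under discussion. Once a property has been shown to hold whp, we work on that event. All error terms then have deterministic bounds. The notation $\tilde O$ hides powers of $\log n$. A quantity is *negligible*, written $\mathrm{negl}$, if its absolute value is at most $n^{-\omega(1)}$.

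Unmarked norms are Euclidean or operator norms. For $B\subset V$, $1_B$ is the coordinate projection, and $M_B=1_BM1_B$ for a matrix $M$. Unless stated otherwise, distances and components of vertex sets refer to the full cube. We write $C^{(j)}$ for the set of vertices within distance $j$ of $C$.

Let $Q$ be the adjacency matrix of the cube, $W=A-pQ$, and $u=\mathbf 1/\sqrt N$. The characters $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$ satisfy $Q\chi_S=(n-2|S|)\chi_S$.

We use the following standard facts.

**(T1)** Two vertices of the cube have at most two common neighbours. In a graph of maximum degree $b$, at most $(eb)^j$ connected $j$-sets contain a given vertex.

**(T2)** If a graph of maximum degree $D$ has an orientation with out-degrees at most $a$, its norm is at most $2\sqrt{aD}$, by Schur's test. Any $j$ vertices of the cube span at most $\frac j2\log_2j$ edges. Hence a $j$-vertex subgraph of the cube has such an orientation with $a=\log_2j$.

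**(T3)** (Bernstein; see [BLM].) A sum $\Sigma$ of independent variables in $[0,36]$ satisfies $|\Sigma-\mathbb E\Sigma|\le\sqrt{s\,\mathbb E\Sigma}+s$ with probability at least $1-2e^{-cs}$, where $c>0$ is absolute.

**(T4)** (Cramér, Feller [Fe].) Let $\tau$ be the standardization of a sum of independent variables in $[0,4]$ with total variance $\sigma^2\to\infty$. Then $\mathbb P(\tau>t)=(1+o(1))(1-\Phi(t))$ uniformly for $|t|=o(\sigma^{1/3})$.

**(T5)** (Bilu and Linial [BL, Lemma 3.3].) Let $M$ be symmetric, with zero diagonal and rows of $\ell^1$-norm at most $b$. Suppose $|\sum_{x\in S,y\in T}M_{xy}|\le a\sqrt{|S||T|}$ for all disjoint $S,T$, where $a\le b$. Then $\|M\|=O(a(1+\log(b/a)))$.

**(T6)** (Talagrand [Ta, Theorem 4.1.1].) Call $G$ *$t$-close* to a set $\mathcal S$ of graphs if, for all edge weights $c_e\ge0$, some $G'\in\mathcal S$ has $\sum_{e\in G\triangle G'}c_e\le t\|c\|$. Then
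$$\mathbb P(\mathcal S)\,\mathbb P(G\text{ is not $t$-close to }\mathcal S)\le e^{-t^2/4}.$$

**(T7)** (Efron–Stein; see [BLM].) If $\Psi^{(e)}$ is obtained from $\Psi=\Psi(G)$ by resampling the edge $e$, then $\operatorname{Var}\Psi\le\sum_e\mathbb E(\Psi-\Psi^{(e)})_+^2$.

### The maximum degree

Suppose $p\le n^{-0.4}$ and $\log(1/p)=o(n)$. Let $\nu_j=N\binom njp^jq^{n-j}$ be the expected number of vertices of degree $j$, and let $\kappa_0=n/\log_2(1/p)$.

If $j\sim\gamma\kappa_0$ with $\gamma>0$ fixed, then both $\nu_j/N$ and $\mathbb P(\deg x\ge j)$ equal $N^{-\gamma+o(1)}$. The ratio $\nu_{j+1}/\nu_j=\frac{(n-j)p}{(j+1)q}$ is at least $p$ for $j\le2\kappa_0$, and is $o(1)$ for $j\ge\kappa_0/2$. Put $\kappa=1+\max\{j:\nu_j\ge1\}$. Then
$$\kappa\sim\kappa_0,\qquad \nu_{\kappa-k}\le p^{-k}\ \ (0\le k\le\kappa),\qquad \kappa-2\le\Delta\le\kappa\ \text{ whp}. \tag{2}$$
The last claim holds because $\sum_{j>\kappa}\nu_j\to0$, $\nu_{\kappa-2}\to\infty$, and the degrees in one parity class are independent.

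### Proof of Theorem 1 for $p\le n^{-2}$

Let $r_x$ be the number of edges in the $G$-component of $x$ that are not incident with $x$. Condition on the edges at $x$, with $\deg x=\kappa-k$ and $k\ge0$. Explore the component one edge at a time. If $r_x\ge j$, then $j$ edges are found within $(\kappa+j)n$ tests. So for $j\ge\kappa^{1/4}$ the conditional probability of $r_x\ge j$ is at most
$$\big(e(\kappa+j)np/j\big)^j\le(2en^{7/4}p)^j\le p^{j/9}.$$
By (2) and a union bound, whp $r_x\le\lceil\kappa^{1/4}\rceil+18(\kappa-\deg x)$ for all $x$.

Rescale $v$ so that its largest entry is $v_x=1$. The vertices $w$ at $G$-distance two from $x$ satisfy $v_w\le\deg w/\lambda_1$ and $\sum_w\deg w\le r_x$. By (T1),
$$\Delta\le\lambda_1^2=(A^2v)_x\le\deg x+2r_x/\sqrt\Delta\le\Delta+O(\Delta^{-1/4}).$$
Since $d\to0$ and $\Delta\to\infty$, this is the assertion. ∎

From now on $p\ge n^{-2}$. By (2) and monotonicity, $\Delta=\Omega(n/\log n)$ whp.

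## 3. Decoupling the high-degree vertices

Put
$$L=500,\qquad U=\{x:\deg x>2d+n^{0.4}\},\qquad Y=U^{(L)},\qquad\rho=\|A_Y\|,$$
and $z_0=\max\{d/2,n^{0.49}\}$. Since $\lambda_1$ is at least $\sqrt\Delta$ and at least the average degree, whp $\lambda_1\ge z_0+1$. Call a set *linked* if it is connected by steps of length at most $10L$.

**Lemma 4.** *Whp $|U^{(2L)}|\le Ne^{-n^{1/3}}$, and every linked $C\subset U$ has $\sum_{x\in C}\deg x\le14n$. In particular, $|C|\le14n^{0.6}$.*

*Proof.* Chernoff's bound gives $\mathbb P(\deg x\ge t)\le e^{-t/6}$ for $t\ge2d$. The first claim follows by Markov's inequality.

The same bound gives $\mathbb E[e^{\deg x/7}1_{\{x\in U\}}]\le e^{-2n^{1/3}}$. Apply Cauchy–Schwarz across the two parity classes, and independence within each class. For a fixed set $C$ this yields
$$\mathbb E\prod_{x\in C}e^{\deg x/14}1_{\{x\in U\}}\le e^{-n^{1/3}|C|}.$$
By (T1), the second claim fails with probability at most $Ne^{-n}\sum_{j\ge1}(en^{10L}e^{-n^{1/3}})^j=o(1)$. ∎

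Let $U'$ be $U$, or $U\cup\{x\}$ for some vertex $x$. For $j\le2L$, each component of $U'^{(j)}$ has the form $C^{(j)}$, where $C\subset U'$ and $C\cap U$ is linked or empty. Thus $|C|\le n$, and the component has $n^{O(1)}$ vertices. Degrees outside $U$ are at most $5z_0$, so (T2) gives
$$\|A_{U'^{(2L)}\setminus U}\|=O(\sqrt{z_0\log n})\le n^{-1/5}z_0/6. \tag{3}$$

**Lemma 5.** *Let $H$ be $A$ or $A-uu^T$, and let $z\ge z_0$. Suppose $(z-H)\psi$ is supported on $U'$. If $B$ is a union of components of $U'^{(L)}$, then*
$$\|H1_B\psi-1_BH\psi\|\le n^{-90}\|\psi\|.$$

*Proof.* Assume $\|\psi\|=1$. Let $s_j$ be the norm of $\psi$ on the vertices at distance exactly $j$ from $U'$. The norm of $u$ on $U'^{(2L)}$ is negligible. So (3) and the equation $z\psi=H\psi$ off $U'$ give
$$s_j\le\tfrac12n^{-1/5}\max\{s_{j-1},s_j,s_{j+1}\}+\mathrm{negl}\qquad(2\le j\le2L-1).$$
By induction on $i\le L-1$, we have $s_j\le n^{-i/5}$ for $1+i\le j\le2L-i$. Hence $s_L,s_{L+1}\le n^{-99}$.

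Every edge leaving $B$ joins layer $L$ to layer $L+1$. The norm in question is therefore at most $n(s_L+s_{L+1})+2\|1_Bu\|\le n^{-90}$. ∎

Let $b(H)$ be the maximum of $\langle\psi,H\psi\rangle$ over unit vectors vanishing on $U$. Let $\psi$ be a unit eigenvector of $H$ with eigenvalue $z\ge z_0$, and let $B$ be a union of components of $Y$. By Lemma 5, both $(z-H)1_B\psi$ and $(z-H)1_{Y^c}\psi$ have norm at most $n^{-90}$. Since $H\le A$ as quadratic forms,
$$(z-\|A_B\|)\,\|1_B\psi\|\le n^{-90},\qquad (z-b(H))\,\|1_{Y^c}\psi\|\le n^{-90}. \tag{4}$$
Taking $B=Y$, we obtain
$$\lambda_{\max}(H)\le\max\{z_0,\rho,b(H)\}+2n^{-90}. \tag{5}$$

## 4. The high-degree part

Suppose $p\le n^{-0.4}$. Let $B'$ be a subset of a component of $Y$, all of whose vertices have degree at most $D$. Then
$$\|A_{B'}\|\le\sqrt D+\tilde O(n^{0.4}). \tag{6}$$
Indeed, by Lemma 4 the set $T$ of vertices of $B'$ with degree above $n^{0.8}$ has size at most $14n^{0.2}$. The edges inside $T$ have norm at most $|T|$. The edges between $T$ and $B'\setminus T$ have norm at most $\sqrt{D+2|T|}$, by (T1) applied to their Gram matrix. The remaining edges have norm $\tilde O(n^{0.4})$, by (T2).

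For $p>n^{-0.4}$, (T2) gives $\rho=O(\sqrt{n\log n})$. Together with (2) and (6), this shows that
$$\rho=o(d)\quad\text{and}\quad\Delta=o(d^2)\qquad\text{for }p>n^{-1/2}. \tag{7}$$

**Proposition 6.** *Let $n^{-2}\le p\le n^{-1/2}$.*

*(i) Whp $\rho^2=\Delta+d+d^2/\Delta+o(1)$.*

*(ii) Suppose $p\ge n^{-2+\varepsilon}$. Then the limit law in Theorem 2(a) holds for any random variable $\lambda_{\rm loc}=\rho+O(n^{-90})$. Whp all components of $Y$ but one have norm at most $\rho-n^{-2}$. If $d\ge n^{0.45}$ and $\mu=O(\sqrt n)$ is deterministic, then whp $|\rho-\mu|\ge n^{-0.85}$.*

*Proof.* Here $\kappa\asymp n/\log n$ and $d^2\le n$.

**Step 1: an equation for the norm of a component.** Call a vertex *big* if its degree is at least $0.6\kappa$. The expected number of pairs of big vertices within distance $n^{0.7}$ is at most $N^{1+o(1)}N^{-1.2+o(1)}$. So whp there is no such pair. Components of $Y$ have diameter $O(n^{0.6})$, so each contains at most one big vertex.

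Let $B$ be a component of $Y$ for which $\lambda=\|A_B\|$ satisfies $\lambda^2\ge\Delta-1$. This includes every component meeting $\mathcal M$. By (6), $B$ contains exactly one big vertex $x$, and $A'=A_{B\setminus\{x\}}$ satisfies $\|A'\|^2\le0.7\lambda^2$. Write
$$\deg x=D=\kappa-k,\qquad a=A\delta_x,\qquad t_j=\|A'^ja\|^2.$$
The Schur complement formula gives $\lambda=\langle a,(\lambda-A')^{-1}a\rangle$. Odd powers of $A'$ contribute nothing, because $G$ is bipartite. Hence
$$\lambda^2=D+\sum_{j\ge1}\frac{t_j}{\lambda^{2j}},\qquad t_{j+1}\le0.7\lambda^2t_j. \tag{8}$$

**Step 2: local statistics.** Let $\Gamma_i$ be the sphere of radius $i$ about $x$. The vector $a_2=A'a$ is supported on $\Gamma_2$. Write $A'a_2=a_1+a_3$, with $a_i$ supported on $\Gamma_i$. These vectors depend only on the ball of radius 3, so they are defined for every $x$.

Put $s=(k+1)\log^2n$. We claim that whp, for every big $x$,
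$$\begin{aligned}
\deg y&=d+O(\sqrt{ds}+s)&&(y\in\Gamma_1\cup\dots\cup\Gamma_4),\\
t_1&=D(n-1)p+D(D-1)p^2+O(\sqrt{Dds}+s),\\
a_1(y)&=d\,a(y)+O(\sqrt{ds}+s)&&(y\in\Gamma_1),\\
\|a_3\|^2&=dt_1+O\big(t_1+\sqrt{(d+1)t_1s}+s\big).
\end{aligned}\tag{9}$$
Condition on the edges at $x$ and apply (T3). The first line is immediate. For the others, argue as follows.

* The sum $t_1=\sum_{w\in\Gamma_2}a_2(w)^2$ has independent terms in $[0,4]$. Its mean is $D(n-1)p+D(D-1)p^2$.
* We have $a_1(y)=a(y)(\deg y-1)+c(y)$, where $c(y)$ counts the paths of length three in $G$ from $x$ to $y$. It is binomial with mean at most $np^2\le1$.
* Condition further on the edges between $\Gamma_1$ and $\Gamma_2$. Then $\|a_3\|^2$ is a sum of independent terms in $[0,36]$. Its mean is $(n-2)p(1+O(p))t_1=(d+O(1))t_1$.

By (2), the total failure probability is at most $o(1)+\sum_{k\ge0}n^{2k+O(1)}e^{-c(k+1)\log^2n}=o(1)$.

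**Step 3: solving (8).** By (9), $t_1=O(Dd+s)$. So (8) gives $\lambda^2=D+\tilde O(d+1)$. Since $\lambda^2\ge\kappa-3$, both $k$ and $s$ are $\tilde O(d+1)$. Put
$$\theta=t_1/D,\qquad\eta=(k+1)(d+1)/n.$$
Then $\theta=d+\tilde O(1)$ and $\eta=\tilde O(1)$.

Since $\langle a_1,a\rangle=t_1$, the projection of $a_1$ onto $a$ is $\theta a$. Therefore
$$0\le\|a_1\|^2-D\theta^2\le\|a_1-da\|^2=\tilde O(n^2\eta).$$
With the last line of (9), this gives $t_2=2Dd^2+\tilde O(n^2\eta)$.

Orient the edges inside $\Gamma_1\cup\dots\cup\Gamma_4$ towards $x$. The out-degrees are at most 4, so (T2) and (9) give $t_3=\tilde O(d+1)\,t_2=\tilde O(n(d+1)^3)$. Thus (8) becomes
$$\lambda^2=D+\theta\,\frac D{\lambda^2}+\frac{2d^2}D\Big(\frac D{\lambda^2}\Big)^2+\tilde O(\eta).$$
Substituting $\lambda^2=D+\tilde O(d+1)$ on the right gives $\lambda^2=D+d+\tilde O(1)$. Hence $D/\lambda^2=1-d/D+\tilde O(1/n)$. A second substitution gives
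$$\lambda^2=D+\frac{t_1}D+\frac{d^2}D+\tilde O\Big(\frac{(k+1)(d+1)}n\Big). \tag{10}$$

By (9), the right side is $D+d+d^2/\Delta+o(k+1)$. Also $k\le\Delta-D+2$. This proves (i). It also shows that components missing $\mathcal M$ have squared norm at most $\rho^2-1/2$.

**Step 4: the limit law.** Now let $p\ge n^{-2+\varepsilon}$. Let $E^*$ be the set of cube edges joining the spheres of radii 1 and 2 about a vertex of $\mathcal M$. Condition on $\Delta$, on $\mathcal M$, and on all edges outside $E^*$. By (2) and Step 1, whp these data have three properties:

* $K\le n^5$;
* the vertices of $\mathcal M$ are more than $n^{0.7}$ apart;
* every endpoint of an edge of $E^*$ meets at most $0.6\kappa$ edges of $G\setminus E^*$.

The conditional law on $E^*$ is then the product law, conditioned on these at most $n^7$ endpoints having degree below $\Delta$. That event has product probability $1-\mathrm{negl}$. So, up to $o(1)$ in total variation, the variables $t_1(x)$ for $x\in\mathcal M$ are independent copies of the sum in Step 2.

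In this sum, $\Delta(n-\Delta)$ terms have variance $pq$, another $\binom\Delta2$ terms have variance $2p(1+O(p))$, and the rest vanish. The total variance is $\Delta d(1+O(n^{-1/2}))\ge n^{\varepsilon/2}$. Let $\tau_x$ be the standardization of $t_1(x)$. By (T3), whp $|\tau_x|\le\log n$ for all $x\in\mathcal M$.

Define $X_x$ by (1), with $\lambda_{\rm loc}$ replaced by the norm of the component containing $x$. By (10),
$$X_x=\tau_x+\tilde O(n^{-1/4}+n^{-\varepsilon/2}).$$
Represent the $\tau_x$ as upper quantiles of independent uniform variables $\omega_x\in(0,1)$. A shift by $o(1/\log n)$ changes $1-\Phi(t)$ by a factor $1+o(1)$ when $|t|=O(\log n)$. Hence (T4) gives, whp and uniformly in $x\in\mathcal M$,
$$1-\Phi(X_x)=(1+o(1))\,\omega_x,\qquad 1-\Phi(X)=(1+o(1))\min_x\omega_x.$$

The variable $\log\min_x\omega_x$ has density at most 1. This proves the limit law. It also shows that $X$ lies in a given interval of length $o(1/\log n)$ with conditional probability $o(1)$. If $d\ge n^{0.45}$, the event $|\rho-\mu|<n^{-0.85}$ confines $X$ to an interval of length $O(n^{-0.35}\sqrt{\Delta/d})=O(n^{-0.07})$. So that event has probability $o(1)$.

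Finally, if $K\ge2$, the ratio of the two smallest $\omega_x$ is uniform on $(0,1)$. So whp the two largest $X_x$ differ by at least $1/\log^2n$. The corresponding squared norms then differ by at least $1/n$, and the norms by at least $n^{-2}$. ∎

## 5. The bulk

In Sections 5 and 6 we assume $d\ge n^{0.45}$, except in the proof of Theorem 1 at the end of this section.

**Lemma 7.** *Whp $\|W_{U^c}\|=o(d)$.*

*Proof.* Let $S,T$ be disjoint sets whose union is connected and has size $j$. Put $W(S,T)=\sum_{x\in S,y\in T}W_{xy}$. We claim that whp $|W(S,T)|\le d^{2/3}j$ for all such pairs. For $j\le n$ this follows from the edge count in (T2). For $j>n$, Bernstein's inequality bounds the failure probability by $2\exp(-d^{1/3}j/3)$, and there are at most $N(2en)^j$ pairs.

The rows of $W_{U^c}$ have $\ell^1$-norm at most $4d$. So if also $S,T\subset U^c$ and $|S|\le|T|$, then
$$|W(S,T)|\le\min\{4d|S|,\,2d^{2/3}|T|\}\le3d^{5/6}\sqrt{|S||T|}.$$
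Summing over components and using Cauchy–Schwarz removes the connectivity assumption. Now apply (T5). ∎

Let $\Pi$ be the projection onto the span of the $\chi_S$ with $|S|\le n/100$. Its rank is at most $N^{1/10}$.

Put $r=\log^3n$. Call a random matrix $F$ *local* if its law is invariant under translations of the cube, and each row $x$ has $\ell^1$-norm at most $n^r$ and is determined by the edges within distance $r$ of $x$.

**Lemma 8.** *If $F$ is local, then $\mathbb EF$ is diagonal in the character basis, and $\|\Pi(F-\mathbb EF)\Pi\|\le N^{-1/3}$ with probability at least $1-N^{-1/10}$.*

*Proof.* The matrix $\mathbb EF$ commutes with translations, which gives the first claim. Each entry $N^{-1}\langle\chi_S,F\chi_T\rangle$ is an average of $N$ variables bounded by $N^{o(1)}$, each independent of all but $N^{o(1)}$ of the others. Its variance is therefore at most $N^{-1+o(1)}$. So the expected squared Hilbert–Schmidt norm of $\Pi(F-\mathbb EF)\Pi$ is at most $N^{-4/5+o(1)}$. Apply Markov's inequality. ∎

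### Approximate eigenvectors

By the intermediate value theorem, there are $\mu\in[d,d+2]$, $\alpha$ and $\beta$ such that
$$\mu=d+qd\alpha,\qquad\alpha^{-1}=\mu-q-(d-p)/\mu,\qquad\beta=\alpha/\mu. \tag{11}$$
These equations give $\mu=d+q+O(1/d)$, then $\alpha^{-1}=d-1+O(1/d)$, and finally
$$\mu=d+q+q/d+O(d^{-2}),\qquad \mu^2=(d+q)^2+2q+O(1/d). \tag{12}$$

For $j=1,2,3$ define
$$(E_j\phi)(x)=\sum A_{x_0x_1}\cdots A_{x_{j-2}x_{j-1}}W_{x_{j-1}x_j}\,\phi(x_j),$$
where the sum runs over self-avoiding paths $x=x_0,\dots,x_j$ in the cube. Thus $E_1=W$. Also define
$$(F_1\phi)(x)=\sum_yW_{xy}(\phi(x)-\phi(y)),\qquad(F_2\phi)(x)=\sum_{y\ne w}W_{xy}W_{xw}\phi(w).$$
Separating the walks that backtrack, and using $A_{xy}W_{xy}=qA_{xy}$, we find
$$AE_1=E_2+qd+qE_1+qF_1,\qquad AE_2=E_3+(d-p)E_1+F_2.$$
Put
$$J=I+\alpha E_1+\beta E_2,\qquad \Lambda=d-pQ,\qquad Z=\alpha qF_1+\beta(E_3+F_2).$$
Since $A=d-\Lambda+E_1$, the equations (11) yield the exact identity
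$$(A-\mu)J=-\Lambda+Z. \tag{13}$$

**Lemma 9.** *Whp the following hold for all $\phi$ in the range of $\Pi$ with $\|\phi\|\le1$:*

* *$\|\Pi(J-I)\phi\|$ and $\|1_UJ\phi\|$ are negligible;*
* *$\|(J-I)\phi\|$ and $\|Z\phi\|$ are $O(d^{-1/2})$;*
* *$\langle J\phi,Z\phi\rangle\le O(d^{-2})$, and $|\langle Ju,Zu\rangle|=O(d^{-2})$.*

*Proof.* Apply Lemma 8 to $J$, $J^T1_UJ$, $(J-I)^T(J-I)$, $Z^TZ$ and $J^TZ$. It remains to estimate their expectations on a character $\chi$. We have $\mathbb EJ=I$. The expectation of $J^T1_UJ$ is negligible because $\mathbb P(x\in U)$ is.

Fix $x$, and put $e_j=(E_j\chi)(x)$ and $g_j=(F_j\chi)(x)$. All these variables are centred. Independence gives $\mathbb Eg_j^2=O(d^j)$.

The weight of a path of length $j$ is at most 1 in absolute value, and its expected absolute value is at most $2p^j$. The product of the weights of two paths $\gamma,\gamma'$ from $x$ has mean zero unless the last edge of $\gamma'$ lies in $\gamma$. For a given $\gamma$, this leaves $O(1)$ choices of $\gamma'$, by (T1). Hence $\mathbb Ee_ie_j=O(d^i)$ for $i\le j$. Since $\alpha=O(1/d)$ and $\beta=O(d^{-2})$, the second assertion follows.

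The products $e_1e_3$, $e_1g_2$, $e_2g_1$ and $e_2g_2$ have mean zero, because each of their terms contains a centred factor independent of the rest. Therefore
$$\mathbb E\big[(J\chi)(x)(Z\chi)(x)\big]=\alpha^2q\,\mathbb Ee_1g_1+\beta^2\,\mathbb Ee_2e_3.$$
The second term is $O(d^{-2})$. In the first, $\mathbb Ee_1g_1=pq\sum_{y}Q_{xy}(\chi(x)\chi(y)-1)$. This is nonpositive, and vanishes for $\chi=\mathbf 1$. ∎

Write $\psi^\perp=\psi-\langle u,\psi\rangle u$.

**Proposition 10.** *Whp every $\psi$ with $\|\psi\|\le1$ and $1_U\psi=0$ satisfies both*
$$\langle\psi,(A-\mu)\psi\rangle\le O(d^{-2})\qquad\text{and}\qquad\langle\psi,(A-\mu)\psi\rangle\le-p\|\psi^\perp\|^2+o(p).$$
*In particular, $b(A)\le\mu+O(d^{-2})$ and $b(A-uu^T)\le\mu-p/2$. Moreover, $Ju$ has Rayleigh quotient $\mu+O(d^{-2})$ for $A$.*

*Proof.* Put $\phi=\Pi\psi$ and $\xi=\psi-J\phi$. By Lemma 9, $\Pi\xi$ and $1_U\xi$ are negligible. On the kernel of $\Pi$ we have $pQ\le0.98d$. So Lemma 7 gives
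$$\langle\xi,(A-\mu)\xi\rangle\le-\tfrac d{60}\|\xi\|^2+\mathrm{negl}.$$
By (13) and Lemma 9,
$$\begin{aligned}
\langle\psi,(A-\mu)\psi\rangle&=\langle J\phi+2\xi,(-\Lambda+Z)\phi\rangle+\langle\xi,(A-\mu)\xi\rangle\\
&\le-\langle\phi,\Lambda\phi\rangle+O(d^{-2})+O(d^{-1/2})\|\xi\|-\tfrac d{60}\|\xi\|^2\\
&\le-2p\|\phi^\perp\|^2-\tfrac d{100}\|\xi\|^2+O(d^{-2}).
\end{aligned}$$
This proves the first inequality. The second follows because $\|\psi^\perp\|^2\le2\|\phi^\perp\|^2+4\|\xi\|^2+O(1/d)$ and $d^{-2}=o(p)$. Finally, $\Lambda u=0$, so the claim about $Ju$ follows from (13) and Lemma 9. ∎

By (5) and Proposition 10, whp
$$\lambda_1=\max\{\rho,\mu\}+O(d^{-2}). \tag{14}$$

### Proof of Theorem 1 for $p\ge n^{-2}$

If $d<n^{0.45}$, then $b(A)\le2d+n^{0.4}<z_0$. So (5) gives $\lambda_1=\rho+O(n^{-90})$. The first entry of the maximum in Theorem 1 dominates, and Proposition 6(i) gives the result.

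If $d\ge n^{0.45}$, then (14) gives $\lambda_1^2=\max\{\rho^2,\mu^2\}+o(1)$. For $p\le n^{-1/2}$, use (12) and Proposition 6(i). For $p>n^{-1/2}$, use (12) and (7). ∎

## 6. Delocalization

Let $H=A-uu^T$, $R=R(z)=(z-H)^{-1}$ and $h=R\mathbf 1$. For a deterministic $z$, let $\mathcal G_z$ be the event that both of the following hold:

* $z-H\ge1/n$;
* for every $x$ there is a set $C\ni x$ with $|C|\le n$ and $\|1_{V\setminus C^{(L)}}R\delta_x\|\le n^{-88}$.

This event is invariant under translations of the cube.

**Lemma 11.** *With probability at least $1-N^{-5}$, either $\mathcal G_z$ fails or*
$$\|h\|_\infty\le n^{L-1}\qquad\text{and}\qquad|\langle\chi_S,h\rangle|\le n^{L+3}\sqrt N\quad\text{for all }S\ne\emptyset.$$

*Proof.* We may assume $\mathbb P(\mathcal G_z)\ge N^{-5}$. Let $\mathbb P_z$ denote probability conditioned on $\mathcal G_z$. Let $M$ be the least number with $\mathbb P_z(\|h\|_\infty\le M)\ge3/4$.

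On $\mathcal G_z$ we have $\|h\|^2\le n^2N$. By translation invariance, $\mathbb E_zh(y)^2\le n^2$ for every $y$. For $1\le|C|\le n$ and $S\ne\emptyset$, define
$$\begin{aligned}
\mathcal S_C&=\mathcal G_z\cap\{\|h\|_\infty\le M,\ \|1_{C^{(L+1)}}h\|\le2n^{L/2+2}\},\\
\mathcal S_{S,\pm}&=\mathcal G_z\cap\{\|h\|_\infty\le M,\ \pm\langle\chi_S,h\rangle\le0\}.
\end{aligned}$$
Since $|C^{(L+1)}|\le n^{L+2}$, Markov's inequality gives $\mathbb P_z(\mathcal S_C)\ge1/2$. Some translation reverses the sign of $\chi_S$, so $\mathbb P_z(\mathcal S_{S,\pm})\ge3/8$.

There are at most $N^{n+2}$ of these sets. By (T6), outside an event of probability $e^{-n^3}$, the graph $G$ is $n^2$-close to all of them. Fix such a $G\in\mathcal G_z$.

In this proof, primes denote objects belonging to another graph $G'\in\mathcal G_z$. For any vector $g$, the resolvent identity gives
$$\langle g,h-h'\rangle=\langle Rg,(A-A')h'\rangle. \tag{15}$$
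Given a vector $\zeta$, use the edge weights $c_{yw}=|\zeta_y|+|\zeta_w|$. They satisfy $\|c\|^2\le2n\|\zeta\|^2$. So each of the sets above contains a graph $G'$ with
$$|\langle\zeta,(A-A')h'\rangle|\le M\sum_{e\in G\triangle G'}c_e\le Mn^3\|\zeta\|. \tag{16}$$

Fix $x$. Take $C$ from the definition of $\mathcal G_z$, and put $B=C^{(L)}$. Choose $G'\in\mathcal S_C$ satisfying (16) for $\zeta=1_{B^c}R\delta_x$. Then (15) with $g=\delta_x$ gives
$$\begin{aligned}
|h(x)|&\le|h'(x)|+\|1_BR\delta_x\|\,\|A-A'\|\,\|1_{C^{(L+1)}}h'\|+Mn^{-85}\\
&\le4n^{L/2+4}+M/2 .
\end{aligned}$$
This holds for all $x$ simultaneously, on an event of $\mathbb P_z$-probability greater than $3/4$. By the definition of $M$, we get $M\le4n^{L/2+4}+M/2$. So both $M$ and $\|h\|_\infty$ are at most $8n^{L/2+4}\le n^{L-1}$.

Finally, take $g=\chi_S$ and $\zeta=R\chi_S$, and choose $G'\in\mathcal S_{S,\pm}$ satisfying (16). Then (15) gives $\pm\langle\chi_S,h\rangle\le Mn^4\sqrt N$. ∎

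Let $\mathcal D$ be the event $\rho\le\mu-n^{-0.85}$.

**Proposition 12.** *Whp, if $\mathcal D$ holds, then $f=\sqrt N\,v$ satisfies $\|f\|_\infty\le n^L$, and $f_x=1+o(1)$ for all but a negligible fraction of the vertices.*

*Proof.* **Step 1: the sup-norm.** On $\mathcal D$, (14) gives $\lambda_1=\mu+O(d^{-2})$. Since $d^{-2}\le n^{-0.9}$, (5) and Proposition 10 give $\lambda_{\max}(H)\le\lambda_1-1/n$.

It follows that $\mathcal G_z$ holds for every $z\ge\lambda_1$. To see this, apply Lemma 5 to $\psi=R\delta_x$, with $B=C^{(L)}$ the component of $(U\cup\{x\})^{(L)}$ containing $x$. It gives $\|(z-H)1_{B^c}\psi\|\le n^{-89}$, and so $\|1_{B^c}\psi\|\le n^{-88}$.

Whp the conclusion of Lemma 11 holds for all $z\in N^{-2}\mathbb Z\cap[0,2n]$. Choose such a $z$ in $[\lambda_1,\lambda_1+N^{-2}]$. Then $\|R(z)\mathbf 1-R(\lambda_1)\mathbf 1\|\le n^2N^{-3/2}$.

Put $c=\langle u,v\rangle\le1$. Since $(\lambda_1-H)v=cu$, we have $f=cR(\lambda_1)\mathbf 1$. Hence
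$$\|f\|_\infty\le n^L,\qquad\|(\Pi-uu^T)v\|\le N^{-1/3}. \tag{17}$$

By (4), $\|1_Yv\|\le n^{-89}$. The second inequality of Proposition 10, applied to $1_{Y^c}v$, now gives $\|v^\perp\|=o(1)$. Thus $\|v-u\|=o(1)$ and $c=1-o(1)$.

**Step 2: power iteration.** Put
$$P=\frac{A+d}{\lambda_1+d},\qquad j_0=\lfloor\log^2n\rfloor,\qquad\xi_j=P^ju-cv.$$
Then $\xi_{j+1}=P\xi_j$, $\|\xi_j\|\le1$ and $\xi_j\perp v$. The following estimates are uniform in $j\le j_0$.

By (17), $\sqrt N\|\xi_j\|_\infty\le n^{j_0}+n^L$. So $1_Y\xi_j$ is negligible by Lemma 4. Lemma 7 then gives
$$\|W\xi_j\|\le o(d)\|\xi_j\|+\mathrm{negl}.$$
By (17) and Lemma 8 applied to the matrices $(A+d)^j$, whp $(\Pi-uu^T)\xi_j$ is negligible. Also $\langle u,\xi_j\rangle=\langle u-v,\xi_j\rangle=o(1)\|\xi_j\|$. On the kernel of $\Pi$, the operator $pQ+d$ has norm at most $1.98d$. Therefore
$$\|(pQ+d)\xi_j\|\le(1.98+o(1))\,d\,\|\xi_j\|+\mathrm{negl}.$$
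Since $\lambda_1+d=2d+O(1)$, we obtain $\|\xi_{j+1}\|\le0.995\|\xi_j\|+\mathrm{negl}$. Hence $\|\xi_{j_0}\|$ is negligible.

Call $x$ *regular* if all vertices within distance $j_0$ of $x$ have degree within $n^{-1/10}d$ of $d$. By the Chernoff and Markov inequalities, whp only a negligible fraction of the vertices are not regular. At a regular vertex, $(P^{j_0}\mathbf 1)(x)=1+O(j_0n^{-1/10})$.

Finally, $cf=P^{j_0}\mathbf 1-\sqrt N\xi_{j_0}$. The last term exceeds $1/n$ in absolute value on a fraction at most $n^2\|\xi_{j_0}\|^2$ of the vertices. ∎

## 7. Proofs of Theorem 2 and Corollary 3

**Part (a).** Define $\lambda_{\rm loc}=\min\{\lambda_1,\rho+2n^{-90}\}$. Since $\rho\le\lambda_1$, we have $\lambda_{\rm loc}=\rho+O(n^{-90})$. Part (a) follows from (7) and Proposition 6.

**Definition of $\lambda_{\rm ext}$.** For $d<n^{0.45}$ put $\lambda_{\rm ext}=0$. Now let $d\ge n^{0.45}$. Given deterministic sequences $\epsilon_n\to0$ and $\eta_n=\mathrm{negl}$, let $\mathcal V$ be the compact set of vectors $f$ such that
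$$0\le f\le n^L,\qquad\|f\|^2=N,\qquad\#\{x:|f_x-1|>\epsilon_n\}\le\eta_nN.$$
Define
$$\lambda_{\rm ext}=\max_{f\in\mathcal V}N^{-1}\langle f,Af\rangle\ \le\ \lambda_1.$$

The vector
$$(J\mathbf 1)(x)=1+\alpha(\deg x-d)+\beta\sum_yA_{xy}(\deg y-1-d+p)$$
is $O(n^2)$ everywhere and $1+o(1)$ at regular vertices. Also $\|Ju\|=1+o(1)$. Using this and Proposition 12, choose $\epsilon_n$ and $\eta_n$ so that whp $\mathcal V$ contains $|J\mathbf 1|/\|Ju\|$, and contains $\sqrt Nv$ whenever $\mathcal D$ holds.

Taking absolute values does not decrease a Rayleigh quotient of $A$. Also, $\|1_Uf\|/\sqrt N$ is negligible for every $f\in\mathcal V$. So Proposition 10 shows that whp
$$\lambda_{\rm ext}=\mu+O(d^{-2}),\qquad\text{and }\ \lambda_{\rm ext}=\lambda_1\text{ on }\mathcal D. \tag{18}$$

**Part (b).** Let $\bar d=2|E(G)|/N$ be the average degree, and put
$$\Psi=\lambda_{\rm ext}-\bar d=\max_{f\in\mathcal V}\ \frac2N\sum_{xy}A_{xy}(f_xf_y-1).$$
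Here sums over $xy$ run over the edges of the cube. Let $f$ be a maximizer for $G$. It remains admissible after an edge is resampled, because $\mathcal V$ is deterministic. Thus (T7) gives
$$\operatorname{Var}\Psi\le\frac4{N^2}\,\mathbb E\sum_{xy}(f_xf_y-1)^2\big(qA_{xy}+p(1-A_{xy})\big).$$
We have $|f_xf_y-1|\le3\epsilon_n$ on all but $n\eta_nN$ edges, and $|f_xf_y-1|\le n^{2L}$ on every edge. Since $q\ge n^{-1/\varepsilon}$,
$$\operatorname{Var}\Psi\le\frac4N\big(9\epsilon_n^2\,dq+n^{4L+1}\eta_n\big)=o(dq/N).$$

The variable $\bar d$ is a rescaled binomial. It has variance $2dq/N$ and is asymptotically normal. This proves the central limit theorem with $m=\mathbb E\lambda_{\rm ext}$. By (18) and Chebyshev's inequality, $m=\mu+O(d^{-2})$. Now (12) gives the stated expansion of $m$.

**The dichotomy and part (c).** By (7) and Proposition 6(ii), whp one of the following two cases occurs.

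*Case 1: $d\ge n^{0.45}$ and $\mathcal D$ holds.* By (18), $\lambda_1=\lambda_{\rm ext}>\lambda_{\rm loc}$. Proposition 12 gives the description of $v$.

*Case 2: $p\le n^{-1/2}$, and either $d<n^{0.45}$ or $\rho\ge\mu+n^{-0.85}$.* Here $b(A)\le\rho-1/n$. So (5) and (18) give $\lambda_1=\lambda_{\rm loc}>\lambda_{\rm ext}$.

Let $B$ be the component of $Y$ with norm $\rho$, and let $x\in\mathcal M$ be its big vertex. By (4) and the gap in Proposition 6(ii), $\|1_{B^c}v\|\le2n^{-88}$. In the notation of Section 4, the eigenvalue equation on $B\setminus\{x\}$ now gives
$$v=v_x\big(\delta_x+(\lambda_1-A')^{-1}a\big)+o(1),$$
with the error measured in norm. Since $\|(\lambda_1-A')^{-1}\|=O(\Delta^{-1/2})$,
$$(\lambda_1-A')^{-1}a=a/\lambda_1+O(\sqrt{t_1}/\Delta)=a/\sqrt\Delta+o(1).$$
Normalization gives $v_x=1/\sqrt2+o(1)$. This proves Theorem 2. ∎

**Proof of Corollary 3.** If $d<n^{0.45}$, then $d^2=o(\Delta)$ and the phase is localized. If $p>n^{-1/2}$, then $\Delta=o(d^2)$ and the phase is extended. In the remaining range, Proposition 6(i), (12) and (18) give
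$$\lambda_{\rm loc}^2-\lambda_{\rm ext}^2=(\Delta-d^2-d-2)+\Big(\frac{d^2}\Delta-1+\frac{2d^2}n\Big)+o(1).$$
If $|\Delta-d^2|\le n^{0.9}$, the second bracket is $o(1)$. Otherwise it is $O(\log n)$, and the first bracket determines the sign. This proves the first assertion.

For the second, (2) gives $d^2/\Delta=(1+o(1))\,np^2\log_2(1/p)$ when $p\le n^{-1/2}$. The function $np^2\log_2(1/p)$ is increasing in this range, and tends to $\gamma^2$ at $p=\gamma p_c$ for fixed $\gamma>0$. ∎
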